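\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\weakstarto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Existence and gluing of quasiregular curves}
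\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the existence problem for closed quasiregular $\omega$-curves, and prove a converse of Gromov's compactness theorem for them, when the calibration $\omega$ is at no point divisible by a $1$-form or a higher power of a $2$-form. This class contains the symplectic forms in dimensions at least four and the special Lagrangian, associative, coassociative, and Cayley calibrations. Every continuous map of positive $\omega$-area is a uniform limit of quasiregular curves. Every $K$-quasiregular curve on a bubble tree over $M$ is a limit of $K'$-quasiregular curves on $M$, with $K'$ independent of the tree. For a spherical calibration on a simply connected target, the least distortion in a homotopy class is quantitatively equivalent to the ratio of its conformal energy and its area. In particular, a spherical calibration in this class admits a quasiregular sphere. This answers a question of Pankka and Pim; for general calibrations we show that the answer is negative.
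\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

If a rational function $f$ is finite at $p$, the functions $f(z)+\varepsilon/(z-p)$ converge to $f$ away from $p$ as $\varepsilon\to0$, and the lost degree reappears on a sphere attached at $p$. Elementary constructions of this kind give a complete picture for the Riemann sphere:
\begin{quote}
A homotopy class of maps $\bS^2\to\bS^2$ contains a non-constant holomorphic map exactly when its degree is positive, and every holomorphic map from a tree of spheres to $\bS^2$ is a limit of rational functions.
\end{quote}
Gromov's compactness theorem \cite{Gromov85} shows that such trees account for all degenerations of pseudoholomorphic spheres of bounded area. Its converse, the gluing theorem, requires transversality, and the existence of curves is a difficult problem; see McDuff and Salamon \cite{MS}. In higher dimensions, compactness theorems have been proved by Cheng, Karigiannis, and Madnick \cite{CKM} for associative Smith maps, by Pankka and Souto \cite{PS} for quasiregular mappings, and by Pankka and Pim \cite{PP} for quasiregular curves. These theorems leave open which curves exist and which bubble trees occur.

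Throughout, $M$ is a closed, connected, and oriented Riemannian $n$-manifold, $n\ge2$, and $(N,\omega)$ is a closed and connected \emph{$n$-calibrated manifold}: $\omega$ is a smooth, closed, and nowhere vanishing $n$-form of comass $\norm{\omega}\le1$. Following Pankka \cite{Pankka}, a continuous map $F\in W^{1,n}(M,N)$ is a \emph{$K$-quasiregular $\omega$-curve} if
\[
(\norm{\omega}\circ F)\norm{DF}^n\le K(\star F^*\omega)\quad\text{a.e.~in }M.
\]
The \emph{area} $\cA(f)=\langle f^*[\omega],[M]\rangle$ of a continuous map $f\colon M\to N$ is a homotopy invariant, and non-constant quasiregular curves have positive area. Our first theorem states that, under a pointwise condition on $\omega$ defined after the statement, there is no other obstruction.

\begin{theorem}[Existence]\label{thm:existence}
Suppose that $\omega$ is supple. Then every continuous map $f\colon M\to N$ with $\cA(f)>0$ is a uniform limit of quasiregular $\omega$-curves. In particular, a homotopy class of maps $M\to N$ contains a non-constant quasiregular $\omega$-curve if and only if it has positive area.
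\end{theorem}

\begin{definition}\label{def:supple}
An $n$-covector $\omega$ is \emph{supple} if
\begin{enumerate}
\item[(S1)] $\xi\wedge\omega\ne0$ for every covector $\xi\ne0$, and
\item[(S2)] $\omega$ is not of the form $c\,\sigma^{\wedge k}$, where $c\in\R$, $\sigma$ is a $2$-covector, and $k\ge2$.
\end{enumerate}
A differential form is supple if it is supple at every point.
\end{definition}

Condition (S1) says that no $1$-form divides $\omega$, and (S2) is relevant only for even $n\ge4$. Symplectic forms in dimensions at least four are supple. So are the special Lagrangian, associative, coassociative, and Cayley calibrations of Harvey and Lawson \cite{HL}, and the quaternionic $4$-form in dimensions at least eight; see Remark \ref{rmk:examples}.

For symplectic forms, Theorem \ref{thm:existence} is close to Gromov's $h$-principle for symplectic immersions \cite[3.4.2]{PDR}, which L\^e \cite{Le} and Li \cite{Li} used to represent homology classes by symplectic surfaces. Gromov's theorem on inducing forms of higher degree \cite[3.4.1]{PDR} requires a formal solution. Theorem \ref{thm:existence} has no hypothesis on tangent bundles, and our curves are Lipschitz rather than smooth.

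\subsection{Converse of the compactness theorem}

By a \emph{bubble tree $\widehat X$ over $M$} we mean a space obtained from $M$ by successively attaching finitely many round oriented $n$-spheres, each at one new point. The manifold $M$ and the spheres are the \emph{strata}, the attaching points form the set $\Sing(\widehat X)$ of \emph{nodes}, and $\pi\colon\widehat X\to M$ collapses the spheres. A continuous map $\widehat X\to N$ is a $K$-quasiregular $\omega$-curve if its restrictions to the strata are. By \cite[Theorem 1.1]{PP}, a sequence of $K$-quasiregular $\omega$-curves $M\to N$ of bounded area has a subsequence converging to such a map. We show that all such maps occur, after a controlled increase of distortion.

\begin{theorem}[Gluing]\label{thm:gluing}
Suppose that $\omega$ is supple. For each $K\ge1$ there exists $K'=K'(K,N,\omega)$ with the following property. Let $\widehat F\colon\widehat X\to N$ be a non-constant $K$-quasiregular $\omega$-curve on a bubble tree over $M$. Then there exist $K'$-quasiregular $\omega$-curves $F_j\colon M\to N$, an exhaustion of $\widehat X\setminus\Sing(\widehat X)$ by compact sets $X_j$, and embeddings $\iota_j\colon X_j\to M$, equal to the identity on $M\cap X_j$, for which
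\begin{enumerate}
\item $\sup_{X_j}d_N(F_j\circ\iota_j,\widehat F)\to0$;
\item $M\setminus\iota_jX_j$ consists of one annulus for each node $p$, and the image of this annulus under $F_j$ shrinks to $\widehat F(p)$; and
\item $\star F_j^*\omega\weakstarto\pi_*(\star\widehat F^*\omega)$ as measures.
\end{enumerate}
Each $F_j$ is Lipschitz and $\star F_j^*\omega$ is bounded away from zero.
\end{theorem}

The constant $K'$ depends neither on $M$, nor on the number of bubbles, nor on the area, and $\widehat F$ may be constant on some strata. The case $\widehat X=M$ is an approximation theorem with control of distortion. Note that a quasiregular curve may be constant on an open set, by an example of Iwaniec, Verchota, and Vogel \cite{IVV}.

\subsection{Least distortion in a homotopy class}

For a homotopy class $\alpha$ of maps $M\to N$, let $\cE(\alpha)$ be the infimum of the energy $\cE(f)=\int_M\norm{Df}^n$ over continuous $W^{1,n}$-maps in $\alpha$, or equivalently over Lipschitz maps. Let $K(\alpha)$ be the infimum of those $K\ge1$ for which $\alpha$ contains a $K$-quasiregular $\omega$-curve. Integration of the distortion inequality bounds $K(\alpha)$ from below by a multiple of $\cE(\alpha)/\cA(\alpha)$. Our third theorem shows that this integrated inequality is, quantitatively, the only obstruction. As in \cite{PP}, we call $\omega$ \emph{spherical} if some map $\bS^n\to N$ has non-zero area.

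\begin{theorem}[Least distortion]\label{thm:distortion}
Suppose that $N$ is simply connected and that $\omega$ is supple and spherical. Then there exists a non-decreasing function $\Theta\colon(0,\infty)\to[1,\infty)$, depending only on $M$, $N$, and $\omega$, for which
\[
\Big(\min_N\norm{\omega}\Big)\frac{\cE(\alpha)}{\cA(\alpha)}\le K(\alpha)\le\Theta\left(\frac{\cE(\alpha)}{\cA(\alpha)}\right)
\]
for all homotopy classes $\alpha$ of positive area.
\end{theorem}

For $n\le3$, a non-exact $\omega$ on a simply connected manifold is spherical by the Hurewicz theorem. Thus the theorem applies to all simply connected closed symplectic manifolds of dimension at least four, Calabi--Yau threefolds, and torsion-free $G_2$-manifolds.

\subsection{Spherical calibrations; normal families}

Pankka and Pim proved that families of $K$-quasiregular $\omega$-curves of bounded energy are normal if $\omega$ is not spherical \cite[Corollary 1.3]{PP}. They asked whether this condition is necessary, that is, whether each spherical calibration admits a non-constant quasiregular curve from $\bS^n$ \cite[Remark 1.4]{PP}. The answer is positive for supple forms and negative in general.

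\begin{corollary}\label{cor:spherical}
For a supple calibration $\omega$ and any $M$, the following are equivalent:
\begin{enumerate}
\item $\omega$ is spherical;
\item there exists a non-constant quasiregular $\omega$-curve $\bS^n\to N$;
\item for some $K\ge1$, there exists a family of $K$-quasiregular $\omega$-curves $M\to N$ of bounded energy which is not normal.
\end{enumerate}
\end{corollary}

\begin{proposition}\label{prop:example}
For each $n\ge2$, there exists a spherical $n$-calibration $\omega$ on $\bS^n\times\bS^{n-1}$ for which all quasiregular $\omega$-curves from closed connected manifolds are constant.
\end{proposition}

Ikonen and Pim \cite{IP} have suggested the cone of homology classes of quasiregular spheres as an invariant of $(N,\omega)$. For supple $\omega$, Theorem \ref{thm:existence} computes this cone: it consists of all spherical classes of positive area.

Condition (S1) cannot be dropped from Theorem \ref{thm:existence}; see also Remark \ref{rmk:maximum}. We do not know whether (S2) can be dropped. In particular, our results do not cover the higher powers of a K\"ahler form. The constant $K'$ and the function $\Theta$ come from a compactness argument and are not explicit.

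\subsection{Outline of the proof}

The three theorems follow from Theorem \ref{thm:coarse}: a map which satisfies the distortion inequality coarsely, on unions of cells of a triangulation and up to a boundary term, is close to a quasiregular curve.

The main step is to fill an $(n-1)$-sphere enclosing positive area by a ball on which $\omega$ is positive pointwise. For this we move area along the sphere. The $n$-planes on which $\omega$ is positive carry a natural connection, and we show in Section \ref{sec:holonomy} that its curvature is as large as possible when $\omega$ is supple. Condition (S1) excludes reducible holonomy and (S2) excludes symplectic holonomy; this alternative is familiar from Cartan's classification of linear Lie algebras of infinite type. In Section \ref{sec:homotopies} we use the curvature to construct a loop of spheres along which $\omega$ vanishes and the linearized problem is solvable. Linearizing along a loop is Coron's return method \cite{Coron}. We then close the sphere by a self-similar cone; compare with the conical singularities of Eliashberg and Murphy \cite{EM}.

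To globalize, we use Thurston's jiggling \cite{Thurston} to obtain a piecewise affine map on which $\omega$ does not vanish. Jiggling solves open and fiberwise dense relations \cite{FPT}, but gives no control of the sign of $\omega$. We correct the areas of the cells by a network flow, and refill the cells, treating the negative ones by a reflection in the spirit of Alexander \cite{Alexander}.

\section{Preliminaries}\label{sec:prelim}

We call a Lipschitz map $F$ on an oriented $n$-manifold \emph{positive} if $\star F^*\omega$ has a positive essential lower bound. A positive map $M\to N$ is a quasiregular $\omega$-curve.

\subsection{The target}
We embed $N$ isometrically into $\R^q$ and fix a tubular neighborhood on whose closure the nearest point projection $\Pi$ is smooth. We denote $\Pi^*\omega$ again by $\omega$. This form is supple: a factorization $\Pi^*\omega=\xi\wedge\gamma$ or $\Pi^*\omega=c\,\sigma^{\wedge k}$ at a point would pull back, under a linear right inverse of $D\Pi$, to a factorization of $\omega$. Since $(\Pi\circ F)^*\omega=F^*\omega$, it suffices to construct curves into the tubular neighborhood.

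Suppose that $f$ and $g$ are continuous $W^{1,n}$-maps on $M$ and that the segments $[f(x),g(x)]$ lie in this neighborhood. The homotopy formula, extended from smooth maps by approximation, gives
\begin{equation}\label{eq:homotopy}
\left|\int_M\psi\,(f^*\omega-g^*\omega)\right|\le C\int_M|\nabla\psi|\,|f-g|\,(\norm{Df}+\norm{Dg})^{n-1}
\end{equation}
for Lipschitz functions $\psi$, where $C=C(N,\omega)$.

We also use Ikonen's estimate for curves of small energy \cite{Ikonen}, stated in \cite[Theorem 2.4]{PP}. It implies that, for a $K$-quasiregular $\omega$-curve $F\colon M\to N$, there exists $s_0>0$ for which
\begin{equation}\label{eq:osc}
(\diam FB(x,s))^n\le C(K,N,\omega)\int_{B(x,2s)}F^*\omega\quad\text{for }x\in M\text{ and }s\le s_0.
\end{equation}

\subsection{Triangulations and flows}
A \emph{$\nu$-complex} is a simplicial complex $T$ of regular Euclidean simplices of unit side length which is bilipschitz homeomorphic to a closed, connected, and oriented Riemannian $n$-manifold, and in which each vertex belongs to at most $\nu$ simplices of dimension $n$. We call these simplices \emph{cells} and write $\Delta\sim\Delta'$ if two distinct cells share a facet. Cells with a common vertex are joined by a chain of at most $\nu$ adjacent cells. For a set $U$ of cells, which we identify with its union, $bU$ is the set of cells in $U$ adjacent to a cell not in $U$.

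\begin{theorem}[{\cite{BDG,Bowditch}}]\label{thm:triangulation}
There exist $L=L(n)$ and $\nu=\nu(n)$ with the following property. If $(M,g)$ has sectional curvature $|\kappa|\le h^{-2}$ and injectivity radius at least $h$, then $(M,h^{-2}g)$ is $L$-bilipschitz to a $\nu$-complex.
\end{theorem}

The bound $\nu$ follows from the bound $L$ by comparing volumes. We call this complex a triangulation of $M$ \emph{at scale $h$}.

\begin{theorem}[Gale \cite{Gale}]\label{thm:Gale}
Consider a finite graph with non-negative capacities on the edges and real demands $d(v)$ at the vertices. Suppose that the total demand of each set of vertices is at most the total capacity of the edges leaving it. Then there exists an antisymmetric function $t$ on pairs of adjacent vertices, bounded in absolute value by the capacity, for which $\sum_{v'}t(v,v')\ge d(v)$ for all $v$.
\end{theorem}

\section{Holonomy of a supple covector}\label{sec:holonomy}

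In this section $\omega$ is an $n$-covector on $\R^q$. A \emph{frame} is an $n$-tuple $A=(a_1,\ldots,a_n)$ of vectors with $\omega(A)=1$. We write $A[i\to v]$ for the tuple in which $a_i$ is replaced by $v$, and set
\[
\xi_A^i(v)=\omega(A[i\to v])\quad\text{and}\quad A^\perp=\bigcap_i\ker\xi_A^i.
\]
Since $\xi^i_A(a_j)=\delta^i_j$, the space $A^\perp$ is a complement of the span of $A$. A path of frames is \emph{horizontal} if $\dot a_i\in A^\perp$ for all $i$.

\begin{proposition}\label{prop:holonomy}
If $\omega$ is supple, then each frame is joined by a smooth horizontal path to a frame $A$ for which $\omega(z,v,a_3,\ldots,a_n)\ne0$ for some $z,v\in A^\perp$.
\end{proposition}

\begin{proof}
For $z,v\in A^\perp$, let $Q_A(z,v)\in\wedge^2\R^n$ be the bivector with components $Q^{ij}_A(z,v)=\omega(A[i\to z,j\to v])$, $i\ne j$. Along a horizontal path,
\begin{equation}\label{eq:xi-dot}
\dot\xi_A^i(v)=\sum_kQ_A^{ki}(\dot a_k,v)\quad\text{for }v\in A^\perp.
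\end{equation}
Let $\cR$ be the set of frames joined to the given one by piecewise smooth horizontal paths; such paths become smooth after reparametrization. Let $\cQ$ be the span of the bivectors $Q_A(z,v)$ for $A\in\cR$ and $z,v\in A^\perp$. It suffices to show that $\cQ=\wedge^2\R^n$.

The frames form a principal $\mathrm{SL}(n,\R)$-bundle over the open set of oriented $n$-planes on which $\omega$ is positive, and $(\xi^i_A(da_j))_{i,j}$ is a connection form with the horizontal paths defined above. Thus $\cR$ is a holonomy bundle. Its frames span an open set of planes, so an $n$-covector which vanishes on $\cR$ is zero.

Let $\alpha\in(\R^n)^*$. By \eqref{eq:xi-dot}, the curvature on the horizontal vectors $(\alpha_jz)_j$ and $(\alpha_jv)_j$ is the endomorphism $x\mapsto2\alpha(x)\iota_\alpha Q_A(z,v)$. By the Ambrose--Singer theorem \cite{AS}, the holonomy algebra contains $x\mapsto\alpha(x)\iota_\alpha Q$ for each $Q\in\cQ$. Since $Q_A(z,v)$ transforms as a bivector under $\mathrm{SL}(n,\R)$, the space $\cQ$ is invariant under the holonomy group, and hence under its Lie algebra. Therefore
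\begin{equation}\label{eq:closed}
\iota_\alpha Q\wedge\iota_\alpha Q'\in\cQ\quad\text{for all }Q,Q'\in\cQ\text{ and }\alpha\in(\R^n)^*.
\end{equation}

\smallskip\noindent
{\bf Step I: no $\alpha\ne0$ annihilates $\cQ$.} Suppose that $\iota_\alpha Q=0$ for all $Q\in\cQ$, and let $\xi=\sum_i\alpha_i\xi^i_A$ for $A\in\cR$. Along a horizontal path, $\dot\xi$ vanishes on $A^\perp$ by \eqref{eq:xi-dot}, and $\dot\xi(a_j)=-\xi(\dot a_j)=0$. Thus $\xi$ does not depend on $A$. For $v\in\R^q$ and $A\in\cR$, we have $(\xi\wedge\omega)(v,A)=\xi(v)-\sum_i\xi(a_i)\xi^i_A(v)=0$. Hence $\xi\wedge\omega=0$, and $\alpha=0$ by (S1).

\smallskip\noindent
{\bf Step II: the case $\dim\cQ=1$.} By Step I, $\cQ$ is spanned by a non-degenerate bivector $J$, and $n=2k$. We write $Q_A(z,v)=\beta_A(z,v)J$.

Along a horizontal path, we transport $z,v\in A^\perp$ so that they remain in $A^\perp$ and $\dot z,\dot v$ lie in the span of $A$. The terms containing $\dot z$ or $\dot v$ then vanish, and
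\[
\frac{d}{ds}Q^{ij}_A(z,v)=\sum_{l\ne i,j}\omega(A[i\to z,j\to v,l\to\dot a_l]).
\]
For the velocity $\dot a_l=\alpha_lw$, where $w\in A^\perp$ and $\alpha\ne0$, the right side is $\iota_\alpha Z$, where $Z$ is the trivector with components $\omega(A[i\to z,j\to v,l\to w])$. Thus $\iota_\alpha Z\in\R J$. Since $\iota_\alpha\iota_\alpha Z=0$ and $\iota_\alpha J\ne0$, we obtain $Z=0$. Hence $\beta_A(z,v)$ is constant along all horizontal paths.

Let $(\sigma_{ij})$ be the skew matrix with $\sum_i\sigma_{ji}J^{li}=\delta^l_j$. We define a $2$-covector $\sigma$ on $\R^q$ by
\[
\sigma(a_i,a_j)=\sigma_{ij},\quad\sigma(a_j,v)=0,\quad\sigma(z,v)=\beta_A(z,v)\quad\text{for }z,v\in A^\perp.
\]
Differentiating the first and third identities gives $\dot\sigma(a_i,a_j)=\dot\sigma(z,v)=0$. Since $\xi^i_A(\dot v)=-\dot\xi^i_A(v)$, the second identity and \eqref{eq:xi-dot} give
\[
\dot\sigma(a_j,v)=-\beta_A(\dot a_j,v)+\sum_{i,l}\sigma_{ji}J^{li}\beta_A(\dot a_l,v)=0.
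\]
Thus $\sigma$ does not depend on $A\in\cR$, and $\sigma^{\wedge k}$ is a non-zero constant on $\cR$. Hence $\omega=c\,\sigma^{\wedge k}$. By (S2), $n=2$, and then $\cQ=\wedge^2\R^2$.

\smallskip\noindent
{\bf Step III: the case $\dim\cQ\ge2$.} Let $Q,Q'\in\cQ$ be independent. Suppose that $\iota_\alpha Q\wedge\iota_\alpha Q'=0$ for all $\alpha$. Then $\iota_\alpha Q'=c(\alpha)\iota_\alpha Q$ whenever $\iota_\alpha Q\ne0$, and polarization gives $(c(\alpha)-c(\alpha'))\,\iota_\alpha Q\wedge\iota_{\alpha'}Q=0$. Since $Q$ has rank at least two, $c$ is constant on a dense set. This contradicts independence. So, by \eqref{eq:closed}, $\cQ$ contains a non-zero simple bivector.

Let $Y\subset\R^n$ be a maximal subspace with $\dim Y\ge2$ and $\wedge^2Y\subset\cQ$, and suppose that $Y\ne\R^n$. By Step I, there exists $Q\in\cQ$ for which $x=\iota_\alpha Q\notin Y$ and $\alpha|_Y\ne0$ for generic $\alpha$. Taking $Q'\in\wedge^2Y$ in \eqref{eq:closed}, we find $0\ne y\in Y$ with $x\wedge y\in\cQ$. Given $y'\in Y$ independent of $y$, we apply \eqref{eq:closed} to $x\wedge y$, $y\wedge y'$, and a covector with values $0,1,0$ on $x,y,y'$. This gives $x\wedge y'\in\cQ$. Thus $\wedge^2(Y+\R x)\subset\cQ$, which contradicts maximality.
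\end{proof}

\begin{remark}\label{rmk:examples}
For each of the forms listed after Definition \ref{def:supple}, the stabilizer acts irreducibly on $\R^m$, where $m=\dim N>n$. The covectors dividing $\omega$ form an invariant subspace of dimension at most $n$, so (S1) holds. If $\omega=c\,\sigma^{\wedge k}$, then $\sigma$ is non-degenerate, again by irreducibility, and the stabilizer contains $\mathrm{Sp}(m,\R)$. For $n\ge4$ this is impossible, since the stabilizer has identity component $\mathrm{SL}(n,\mathbb C)$, where $m=2n$, or is compact.
\end{remark}

\section{Positive homotopies of spheres}\label{sec:homotopies}

In this section $\omega=d\tau$ is a supple $n$-form on a convex open set $O\subset\R^q$, and $\Sigma=\bS^{n-1}$. A smooth map $g\colon\Sigma\to O$ is \emph{regular} if the linear map $v\mapsto g^*(\iota_v\omega)$ is non-zero at each point of $\Sigma$. A \emph{regular path} is a smooth path of regular maps. The \emph{enclosed area} is $a(g)=\int_\Sigma g^*\tau$, and along a path we have
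\[
\frac d{dt}a(g_t)=\int_\Sigma g_t^*(\iota_{\dot g_t}\omega).
\]
We write $g\prec g'$ if there exists a positive homotopy $[0,1]\times\Sigma\to O$ from $g$ to $g'$. This relation is transitive.

For a regular map $g$, a partition of unity gives a vector field $w$ along $g$ with $g^*(\iota_w\omega)>0$. Then $G(u,x)=g(x)+uw(x)$ is positive on $W=(-\delta,\delta)\times\Sigma$ for small $\delta$. We call $G$ a \emph{collar} of $g$ and identify $\Sigma$ with $\{0\}\times\Sigma$. Along a regular path, collars may be chosen smoothly.

\subsection{The return loop}
A smooth path of positive maps $G_s\colon W\to O$ is \emph{horizontal} if $G_s^*(\iota_{\dot G_s}\omega)=0$. For such a path and $x\in\Sigma$, we define
\[
B_{s,x}\colon\R^q\to\wedge^{n-2}T^*_x\Sigma,\quad v\mapsto(G_s|_\Sigma)^*(\iota_{\dot G_s}\iota_v\omega)_x.
\]

\begin{lemma}\label{lem:loop}
For each collar $G$ there exists a horizontal path $(G_s)_{s\in[0,1]}$, equal to $G$ for $s$ near $0$ and $1$, for which the images of the maps $B_{s,x}$, $s\in[0,1]$, span $\wedge^{n-2}T_x^*\Sigma$ at every $x\in\Sigma$.
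\end{lemma}

\begin{proof}
A path $\widetilde G_s$ of positive maps which is stationary outside a compact set can be made horizontal by Moser's method \cite{Moser}. Indeed, there is a unique vector field $X_s$ with $\iota_{X_s}\widetilde G_s^*\omega=-\widetilde G_s^*(\iota_{\partial_s\widetilde G_s}\omega)$, and we precompose $\widetilde G_s$ with its flow.

Fix $x_0\in\Sigma$ and a non-zero linear functional on $\wedge^{n-2}T_{x_0}^*\Sigma$. Since $\dim\Sigma=n-1$, it is a multiple of the evaluation on independent vectors $e_3,\ldots,e_n\in T_{x_0}\Sigma$. We choose coordinates on $W$ centered at $x_0$, with coordinate vectors $e_1,\ldots,e_n$ at $x_0$, in which $A(0)=DG(x_0)$ is a frame for $\omega_{G(x_0)}$. Let $A(s)$, $s\in[0,1]$, and $z,v\in A(1)^\perp$ be given by Proposition \ref{prop:holonomy}. Set
\[
\widetilde G_s(x)=G(x)+\big(A(s\chi(x))-A(0)\big)x,
\]
where $0\le\chi\le1$ is a logarithmic cut-off function: it equals $1$ near $x_0$, and both its support and $\sup|x||\nabla\chi(x)|$ are small. On the support, $D\widetilde G_s(x)$ is close to $A(s\chi(x))$, so $\widetilde G_s$ is positive. Near $x_0$ we have $\partial_s\widetilde G_s(x)=\dot A(s)x\in A(s)^\perp$, and hence $X_s(x)=O(|x|^2)$. The corrected horizontal path thus ends at a map $G_1$ with $G_1(x_0)=G(x_0)$ and $DG_1(x_0)=A(1)$.

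We continue for a short time by the correction of $s\mapsto G_1+s\chi z$. Since $z\in A(1)^\perp$, its initial velocity at $x_0$ is $z$. So $B_{s,x_0}v$ does not vanish on $e_3,\ldots,e_n$ during this time. We then return to $G$ along the same path, and reparametrize time to make the loop smooth and stationary near its ends.

A concatenation of at most $n-1$ such loops has the spanning property at $x_0$, and hence near $x_0$. By compactness of $\Sigma$, a further finite concatenation proves the lemma.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $(g_t)_{t\in[0,1]}$ is a regular path with $\frac d{dt}a(g_t)>0$, then $g_0\prec g_1$.
\end{lemma}

\begin{proof}
By transitivity and connectedness of $[0,1]$, it suffices to fix $t$ and to show that $g_{t-h}\prec g_t\prec g_{t+h}$ for all small $h>0$ for which the maps are defined. We write $g=g_t$. Let $G_s$ be the loop of Lemma \ref{lem:loop} for a collar of $g$, and let $H(s,x)=H_s(x)=G_s(x)$ on $[0,1]\times\Sigma$. By horizontality, $H^*\omega=0$. For a vector field $v$ along $H$,
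\[
H^*(\iota_v\omega)=H_s^*(\iota_v\omega)+ds\wedge B_sv.
\]
The field $w=\partial_uG_s$ satisfies $H_s^*(\iota_w\omega)>0$ and, by horizontality, $B_sw=0$.

The form $g^*(\iota_{\dot g_t}\omega)$ has positive integral. It is therefore equal to $\Omega+d\gamma$, where $\Omega$ is a positive volume form on $\Sigma$. By the spanning property, $\Gamma=\int_0^1B_sB_s^*\,ds$ is invertible at each point of $\Sigma$. Let
\[
v_0=B_s^*\Gamma^{-1}\gamma\quad\text{and}\quad\gamma_s=\int_0^sB_{s'}v_0\,ds'.
\]
Then $v_0$ vanishes for $s$ near $0$ and $1$, and $\gamma_1=\gamma$. We choose the function $\lambda$ so that $v=v_0+\lambda w$ satisfies $H_s^*(\iota_v\omega)=d_\Sigma\gamma_s+s\Omega$. Regarding $(\gamma_s)$ as a form $\widetilde\gamma$ on $[0,1]\times\Sigma$, we obtain
\[
H^*(\iota_v\omega)=d\widetilde\gamma+s\Omega,\qquad v(0,\cdot)=0.
\]
The difference $v'=\dot g_t-v(1,\cdot)$ satisfies $g^*(\iota_{v'}\omega)=0$. Let $\zeta(s)$ be a smooth function with $\zeta(1)=1$, supported in an interval near $1$ where $H$ is stationary. Adding $\zeta v'$ to $v$ does not change $H^*(\iota_v\omega)$. So we may assume that $v(1,\cdot)=\dot g_t$.

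Now $H^h=H+hv+\zeta\,(g_{t+h}-g-h\dot g_t)$ is a homotopy from $g$ to $g_{t+h}$. Since $\omega$ is closed,
\[
(H^h)^*\omega=h\,dH^*(\iota_v\omega)+O(h^2)=h\,ds\wedge\Omega+O(h^2).
\]
Thus $H^h$ is positive for small $h>0$, and its time reversal is positive for small $h<0$.
\end{proof}

\subsection{Fingers and cones}
We adjust the enclosed area by a finger which winds around an axis. Write the points of $\R^n$ as $(u,x)$, where $x=(x_1,x')\in\R^{n-1}$. Fix a non-zero smooth function $\chi\ge0$ with compact support in $\{|x|<1,\ x_1>0\}$. The \emph{finger} is the family of maps
\[
k_s(x)=\big(x_1\sin(s\chi(x)),\,x_1\cos(s\chi(x)),\,x'\big),\quad s\in\R.
\]
The map $k_s$ is the inclusion of $\R^{n-1}$ for $s=0$ and outside the support of $\chi$, and $|k_s(x)|=|x|$. For $x_1>0$ it is the graph of $s\chi$ followed by a local diffeomorphism of Jacobian $x_1$. Hence $k_s$ is an immersion, and for an $n$-form $\varphi\,du\wedge dx$ it sweeps area at the rate
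\begin{equation}\label{eq:finger}
\int\chi(x)\,x_1\,\varphi(k_s(x))\,dx.
\end{equation}
If $\varphi$ has no zeros in the closed unit ball, this rate is bounded away from zero. So the finger changes the enclosed area by any prescribed real number, without leaving the ball.

\begin{proposition}\label{prop:cobordism}
If $(g_t)_{t\in[0,1]}$ is a regular path and $a(g_0)<a(g_1)$, then $g_0\prec g_1$.
\end{proposition}

\begin{proof}
Choose collars $G_t\colon W\to O$ smoothly in $t$, and place a finger $k_s\colon\Sigma\to W$ in a coordinate ball. The maps $G_t\circ k_s$ are regular. By \eqref{eq:finger}, there is a unique smooth function $s(t)$ with $a(G_t\circ k_{s(t)})=(1-t)a(g_0)+ta(g_1)$, and $s(0)=s(1)=0$. Now Lemma \ref{lem:monotone} applies.
\end{proof}

We call $g\colon\Sigma\to O$ \emph{flat} if $g=A\circ j$, where $j$ is a diffeomorphism onto the boundary of a smooth convex body $D\subset\R^n$ and $A\colon D\to O$ is an affine map for which $A^*\omega$ has no zeros. Either sign of $A^*\omega$ is allowed.

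\begin{proposition}\label{prop:filling}
Suppose that $g$ is joined to a flat map by a regular path and that $a(g)>0$. Then $g$ extends to a positive map $\bar B^n\to O$.
\end{proposition}

\begin{proof}
Let $A\circ j$ be the flat map. We may assume that $0$ is an interior point of $D$ and that $A$ is linear. Let $\omega_0$ be the constant form on $\R^q$ given by the value of $\omega$ at $0$. Using a finger, we deform $j$ through immersions $j_t\colon\Sigma\to\R^n$ so that $g'=A\circ j_1$ encloses positive $\omega_0$-area. Lemma \ref{lem:monotone}, applied to $\omega_0$ and the dilations of $g'$, gives an $\omega_0$-positive homotopy $H\colon[1/2,1]\times\Sigma\to\R^q$ from $g'/2$ to $g'$. The formulas
\[
\Phi(2^{-i}tx)=2^{-i}H(t,x)\quad(i\ge0,\ t\in[1/2,1],\ x\in\Sigma),\qquad\Phi(0)=0
\]
define an $\omega_0$-positive Lipschitz extension of $g'$ to $\bar B^n$.

For small $\varepsilon>0$, the map $\varepsilon\Phi$ has values in $O$, it is $\omega$-positive, and $a(\varepsilon g')<a(g)$. The maps $tA\circ j$, $t\in[\varepsilon,1]$, and $\varepsilon A\circ j_t$ are $\omega$-regular. Hence $\varepsilon g'$ is joined to $g$ by a regular path, and $\varepsilon g'\prec g$ by Proposition \ref{prop:cobordism}. We attach this homotopy to $\varepsilon\Phi$.
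\end{proof}

\section{Uniform filling of cells}\label{sec:cells}

From now on, until Section \ref{sec:spherical}, $\omega$ is a supple calibration on $N$, extended as in Section \ref{sec:prelim}. Let $R,c>0$, let $O=B^q(R)$, and let $\rho_0>0$ be so small that the balls $\bar B(y,R\rho_0)$, $y\in N$, lie in the tubular neighborhood. For $y\in N$ and $\rho\in[0,\rho_0]$, the formula $(\omega^{y,\rho})_z=\omega_{y+\rho z}$ defines a closed supple form on $O$.

Let $\Delta\subset B^n$ be the regular simplex of unit side length centered at the origin, with facets $\sigma_0,\ldots,\sigma_n$. We place, by a similarity, a finger on one facet, in a small ball about its barycenter which lies in $B^n$ and meets no other facet. Its finitely many conjugates under the symmetries of $\Delta$ are the \emph{standard fingers}.

A \emph{$\Lambda$-datum} consists of $y\in N$, $\rho\in[0,\rho_0]$, affine maps $A,A_0,\ldots,A_n\colon\bar B^n\to\bar B^q(R/2)$, standard fingers $k^i$ on $\sigma_i$, and numbers $s_i\in[-\Lambda,\Lambda]$, subject to the following conditions:
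\begin{enumerate}
\item $|A^*\omega^{y,\rho}|\ge c$ and $|A_i^*\omega^{y,\rho}|\ge c$ on $\bar B^n$;
\item $A_i=A$ on $\sigma_i$; and
\item the \emph{boundary map} $\partial\Delta\to O$, equal to $A_i\circ k^i_{s_i}$ on $\sigma_i$, encloses $\omega^{y,\rho}$-area at least $1/\Lambda$.
\end{enumerate}

\begin{lemma}\label{lem:cell}
There exists $C=C(N,\omega,R,c,\rho_0,\Lambda)$ for which the boundary map of each $\Lambda$-datum has a Lipschitz extension $F\colon\Delta\to O$ with $\norm{DF}\le C$ and $\star F^*\omega^{y,\rho}\ge1/C$.
\end{lemma}

\begin{proof}
We first construct a positive extension for a fixed datum. Near the interior of $\sigma_i$ we use coordinates $(u,x)$, where $u$ is the signed distance to the hyperplane of $\sigma_i$, and set
\[
G_t(u,x)=A_i(k^i_{ts_i}(x))+uw_t(x),\quad t\in[0,1].
\]
We choose $w_t(x)$ so that $G_t^*\omega^{y,\rho}$ has the sign of $A^*\omega^{y,\rho}$ along $u=0$. By (1), the admissible vectors form an open half-space for each $(t,x)$. The vector $\partial_uA$ is admissible for $t=0$ and outside the finger. By a partition of unity, we may take $w_t(x)$ smooth and equal to $\partial_uA$ for $t=0$ and for $x$ near $\partial\sigma_i$. Setting $G_t=A$ near the $(n-2)$-skeleton, we obtain a smooth family of maps on a neighborhood of $\partial\Delta$ in $\R^n$, for which $G_0=A$ and $G_t^*\omega^{y,\rho}$ has no zeros.

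Let $D\subset B^n$ be a smooth convex body close to $\Delta$. We take $D\subset\operatorname{int}\Delta$ if $A^*\omega^{y,\rho}>0$, and $\Delta\subset\operatorname{int}D$ otherwise. We parametrize $\partial D$ radially. The maps $G_t|_{\partial D}$ form a regular path starting at a flat map, and $G_1|_{\partial D}$ encloses positive area if $D$ is close enough to $\Delta$. By Proposition \ref{prop:filling}, $G_1|_{\partial D}$ has a positive filling.

In the first case, we use $G_1$ on $\Delta\setminus D$ and the filling on $D$. In the second case, let $B\Subset\operatorname{int}\Delta$ be an open ball centered at the origin. Let $\psi\colon\Delta\setminus B\to D\setminus\operatorname{int}\Delta$ be the bilipschitz map which fixes $\partial\Delta$ and is affine and decreasing on each ray from the origin. It reverses orientation, so $G_1\circ\psi$ is positive. We use $G_1\circ\psi$ on $\Delta\setminus B$ and the filling on $B$.

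Finally, the $\Lambda$-data form a compact set, on which the boundary map is continuous in the Lipschitz norm and $\omega^{y,\rho}$ is continuous in the uniform norm. Given a positive extension for one datum, we add to it the conical extension of the difference of the boundary maps. This gives positive extensions with common bounds for all nearby data. A finite subcover yields the constant $C$.
\end{proof}

\section{Coarse quasiregularity: Proof of the existence theorem}\label{sec:coarse}

\begin{theorem}\label{thm:coarse}
For each $\nu$ there exist $\rho_0,C_0>0$, depending only on $\nu$, $N$, and $\omega$, with the following property. Let $T$ be a $\nu$-complex, let $f\in W^{1,n}(T,N)$ be continuous, and let $\Lambda\ge1$. Suppose that numbers $\rho_\Delta\in(0,\rho_0]$ satisfy
\begin{enumerate}
\item[(a)] $\rho_\Delta\le2\rho_{\Delta'}$ for $\Delta\sim\Delta'$;
\item[(b)] $\diam f\Delta\le\rho_\Delta$ and $\int_\Delta\norm{Df}^n\le\rho_\Delta^n$ for each cell $\Delta$; and
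\item[(c)] for each set $U$ of cells,
\[
\frac1\Lambda\sum_{\Delta\in U}\rho_\Delta^n\le\int_Uf^*\omega+\Lambda\sum_{\Delta\in bU}\rho_\Delta^n.
\]
\end{enumerate}
Then there exists a Lipschitz map $F\colon T\to N$ satisfying
\[
|F-f|\le C_0\rho_\Delta,\qquad\norm{DF}\le C_1\rho_\Delta,\qquad\star F^*\omega\ge\rho_\Delta^n/C_1
\]
on each cell $\Delta$, where $C_1=C_1(\nu,N,\omega,\Lambda)$. In particular, $F$ is a $C_1^{n+1}$-quasiregular $\omega$-curve.
\end{theorem}

\begin{proof}
By (a), the numbers $\rho_\Delta$ of cells with a common vertex $v$ are comparable; let $\rho_v$ be the largest of them. In Steps I and II the constants depend only on $\nu$, $N$, and $\omega$.

\smallskip\noindent
{\bf Step I: jiggling.} We order the vertices and choose points $y_v\in B^q(f(v),\rho_v)$ in this order so that, for each simplex with vertices $v_0<\cdots<v_k$,
\begin{equation}\label{eq:jiggle}
\big|\iota_{y_{v_k}-y_{v_0}}\cdots\iota_{y_{v_1}-y_{v_0}}\omega_{f(v_0)}\big|\ge c_k\rho_{v_0}^k.
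\end{equation}
Here $c_0=\min_N|\omega|$ and $c_k=\theta c_{k-1}$ for a small constant $\theta$. This is possible because, by the inequality for $v_0,\ldots,v_{k-1}$, some coefficient of the covector in \eqref{eq:jiggle} is an affine function of $y_{v_k}$ with gradient at least $c_{k-1}\rho_{v_0}^{k-1}/C$. So \eqref{eq:jiggle} fails only in a slab of width $C\theta\rho_{v_k}$. There are at most $2^n\nu$ slabs for each vertex, and for small $\theta$ they do not cover the ball.

Let $g\colon T\to\R^q$ be the map which is affine on cells and has the values $y_v$. Then $|g-f|+\norm{Dg}\le C\rho_\Delta$ on $\Delta$. We identify a given cell $\Delta$ with the standard simplex, preserving orientation, and each adjacent cell with $\Delta$ by the isometry fixing the common facet. Let $y\in f\Delta$ and $\rho=\rho_\Delta$. The restrictions of $(g-y)/\rho$ to these cells extend to affine maps $A,A_0,\ldots,A_n\colon\bar B^n\to\bar B^q(R/2)$, where $R=R(n,\nu)$. They satisfy condition (2) of Section \ref{sec:cells}. By \eqref{eq:jiggle} and uniform continuity of $\omega$, they satisfy condition (1) with a constant $c>0$ if $\rho_0$ is small. This fixes $\rho_0$.

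\smallskip\noindent
{\bf Step II: comparison of areas.} Let $U$ be a set of cells, and let $\psi$ be the function which is affine on cells, equals $1$ at the vertices of $U$, and vanishes at the other vertices. A cell outside $U$ on which $\psi\not\equiv0$ shares a vertex with a cell of $bU$. By (b), H\"older's inequality, and \eqref{eq:homotopy},
\[
\left|\int_Uf^*\omega-\int_Ug^*\omega\right|\le C\sum_{\Delta\in bU}\rho_\Delta^n.
\]

\smallskip\noindent
{\bf Step III: redistribution and filling.} We give the cell $\Delta$ the demand $\rho_\Delta^n/\Lambda-\int_\Delta g^*\omega$, and a pair $\Delta\sim\Delta'$ the capacity $(\Lambda+C)\max\{\rho_\Delta^n,\rho_{\Delta'}^n\}$. By (c) and Step II, Theorem \ref{thm:Gale} gives an antisymmetric function $t$ with $|t(\Delta,\Delta')|\le2^n(\Lambda+C)\rho_\Delta^n$ and
\begin{equation}\label{eq:flow}
\int_\Delta g^*\omega+\sum_{\Delta'\sim\Delta}t(\Delta,\Delta')\ge\rho_\Delta^n/\Lambda.
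\end{equation}

For each facet $\Delta\cap\Delta'$ we choose one of its two cells, say $\Delta$, and replace $g$ on the facet by a standard finger $k_s$ followed by the affine extension of $g|_\Delta$. This changes the areas enclosed by $g|_{\partial\Delta}$ and $g|_{\partial\Delta'}$ by opposite amounts. By \eqref{eq:finger}, the rate of change in $s$ is comparable to $\rho_\Delta^n$. So we may choose $s$, bounded in terms of $\Lambda$ and the constants above, for which the first amount is $t(\Delta,\Delta')$.

By \eqref{eq:flow}, the rescaled boundary values of each cell are now the boundary map of a $\Lambda'$-datum, where $\Lambda'=\Lambda'(\nu,N,\omega,\Lambda)$. We fill the cells by Lemma \ref{lem:cell}, scale back, and compose with $\Pi$. Before the projection, the image of $\Delta$ lies in $B(y,R\rho_\Delta)$, so $C_0$ does not depend on $\Lambda$.
\end{proof}

We record the case of constant $\rho_\Delta$. Here $\Per$ denotes perimeter.

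\begin{corollary}\label{cor:coarse}
Suppose that $M$ has sectional curvature $|\kappa|\le\Lambda^2$ and injectivity radius at least $1/\Lambda$. Let $f\colon M\to N$ be a $\Lambda$-Lipschitz map satisfying
\begin{equation}\label{eq:perimeter}
\frac{\vol(U)}\Lambda\le\int_Uf^*\omega+\Lambda\Per(U)
\end{equation}
for all sets $U$ of finite perimeter. Then, for each $\varepsilon>0$, there exists a $K$-quasiregular $\omega$-curve $F\colon M\to N$ with $|F-f|\le\varepsilon$, where $K=K(N,\omega,\Lambda,\varepsilon)$.
\end{corollary}

\begin{proof}
We triangulate $M$ at a scale $h\le1/\Lambda$ and set $\rho_\Delta=\rho=C(n)\Lambda h$, so that (a) and (b) hold. We choose $h$ so that $\rho\le\min\{\rho_0,\varepsilon/C_0\}$. For a set $U$ of cells, $\vol(U)\ge h^n\#U/C$ and $\Per(U)\le Ch^{n-1}\#bU$. Thus \eqref{eq:perimeter} gives (c), with a constant depending only on $n$, $\Lambda$, and $h$. Passing from the complex to $M$ multiplies the distortion by at most $L^{2n}$.
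\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
We may assume that $f$ is smooth. Let $c=\cA(f)/\vol(M)>0$. Then $c\,\vol_M-f^*\omega=d\eta$ for a smooth form $\eta$, and \eqref{eq:perimeter} holds for large $\Lambda$ by the Gauss--Green theorem. The claim follows from Corollary \ref{cor:coarse}.
\end{proof}

\section{Proof of the gluing theorem}\label{sec:gluing}

We cut off the curve at the nodes and choose the numbers $\rho_\Delta$ by diffusing its area. The diffusion supplies area also to the regions where $\widehat F$ is constant. In this section the constants depend only on $K$, $N$, and $\omega$. The parameter $h>0$ is small depending on $\widehat F$.

\smallskip\noindent
{\bf Step I: the domain.} We change the metrics of the strata to be flat near the nodes. On the spheres we do this conformally, using stereographic coordinates near each node, and on $M$ by a $2$-bilipschitz change. For the new metrics $\widehat F$ is $4^nK$-quasiregular, and it suffices to prove the theorem for them.

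At each node $p$ we remove the ball $B(p,h)$ from both strata and glue the boundary spheres by the inversion in the sphere $|x|=h$ composed with a reflection. On $h\le|x|\le2h$ we multiply the metric by $u(|x|/h)^2$, where $u>0$ is a fixed smooth function with $u(t)=1/t$ near $1$ and $u(t)=1$ near $2$. The result is a closed oriented manifold $M_h$ with $|\kappa|\le Ch^{-2}$ and injectivity radius at least $h/C$. The gluing map sends the complement of $B(p,h)$ in a sphere conformally onto the ball removed from the other stratum. By induction from the leaves of the tree, there is a conformal diffeomorphism $\Psi_h\colon M_h\to M$ which is the identity on the remaining part of $M$.

\smallskip\noindent
{\bf Step II: the approximate curve.} We call the annuli $Z=B(p,3h)\setminus B(p,h)$, two for each node, \emph{half-necks}. Let $f_h\colon M_h\to N$ be equal to $\widehat F$ outside the half-necks and to
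\[
\Pi\big(\widehat F(p)+\chi(|x|/h)(\widehat F(x)-\widehat F(p))\big)
\]
on $Z$, where $0\le\chi\le1$ is a fixed smooth function vanishing on $[0,2]$ and equal to $1$ near $3$. By \eqref{eq:osc} and Stokes' theorem,
\[
(\diam f_hZ)^n+\int_Z\norm{Df_h}^n\le C\int_{B(p,6h)}\widehat F^*\omega,\qquad\int_Zf_h^*\omega=\int_{B(p,3h)}\widehat F^*\omega\ge0,
\]
where the balls are taken in the stratum of $Z$. Let $\mu\ge0$ be the measure on $M_h$ obtained from $\star f_h^*\omega$ by averaging over each half-neck. Its total mass is $\int_{\widehat X}\widehat F^*\omega>0$.

We triangulate $M_h$ at scale $h/C$. By the estimate above and \eqref{eq:osc},
\begin{equation}\label{eq:local}
(\diam f_h\Delta)^n+\int_\Delta\norm{Df_h}^n\le C\sum_{\Delta'}\mu(\Delta'),
\end{equation}
where the sum is over the cells joined to $\Delta$ by a chain of at most $C$ adjacent cells. Moreover, $\max_\Delta\mu(\Delta)\to0$ as $h\to0$.

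\smallskip\noindent
{\bf Step III: diffusion of area.} Let $(w_\Delta)$ be the solution of the positive definite linear system
\begin{equation}\label{eq:resolvent}
w_\Delta+\sum_{\Delta'\sim\Delta}(w_\Delta-w_{\Delta'})=\mu(\Delta).
\end{equation}
By the maximum principle, $0\le w_\Delta\le\max_{\Delta'}\mu(\Delta')$. Each cell has $n+1$ neighbors, so
\[
\mu(\Delta)\le(n+2)w_\Delta\quad\text{and}\quad w_{\Delta'}\le(n+2)w_\Delta\quad\text{for }\Delta'\sim\Delta.
\]
In particular, $w_\Delta>0$ for all cells. Let $\rho_\Delta=(C'w_\Delta)^{1/n}$. Condition (a) of Theorem \ref{thm:coarse} holds since $n+2\le2^n$, and (b) holds by \eqref{eq:local} if the constant $C'$ is large. Also $\max_\Delta\rho_\Delta\to0$ as $h\to0$.

Summing \eqref{eq:resolvent} over a set $U$ of cells, we obtain
\[
\sum_{\Delta\in U}w_\Delta\le\mu(U)+C\sum_{\Delta\in bU}w_\Delta.
\]
The difference $\mu(U)-\int_Uf_h^*\omega$ comes only from the half-necks which meet both $U$ and its complement. Each of them lies within a bounded number of cells from some $\Delta\in bU$ and contributes at most $Cw_\Delta$, and each $\Delta$ is used at most twice. Thus (c) holds with $\Lambda=\Lambda(K,N,\omega)$.

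\smallskip\noindent
{\bf Step IV: convergence.} Theorem \ref{thm:coarse} gives positive $K'$-quasiregular $\omega$-curves $F_h\colon M_h\to N$ with $\sup|F_h-f_h|\to0$. We regard $F_h$ and $f_h$ as maps on $M$ by means of $\Psi_h$. Let $X_h$ be the complement in $\widehat X$ of the balls $B(p,3h)$, and let $\iota_h=\Psi_h|_{X_h}$. Then (1) and (2) in Theorem \ref{thm:gluing} hold along any sequence $h_j\downarrow0$.

The energies of $F_h$ and $f_h$ are at most $C\sum_\Delta w_\Delta=C\mu(M_h)$, which does not depend on $h$. By \eqref{eq:homotopy} and H\"older's inequality, $\star F_h^*\omega-\star f_h^*\omega\weakstarto0$. The measures $\star f_h^*\omega$ have bounded variation, and agree with $\star\widehat F^*\omega$ outside the balls $B(p,3h)$ about the nodes in $M$. The mass of such a ball tends to $\int_{\pi^{-1}(p)}\widehat F^*\omega$. This proves (3). \qed

\section{Proof of the least distortion theorem}\label{sec:distortion}

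In this section $N$ is simply connected, and the constants depend only on $M$, $N$, and $\omega$. We first convert an energy bound into a Lipschitz bound for a conformal metric.

\begin{lemma}\label{lem:metric}
Each non-trivial homotopy class $\alpha$ contains a map which is $C$-Lipschitz for a conformal metric on $M$ having $|\kappa|\le C$, injectivity radius at least $1/C$, and volume at most $C\cE(\alpha)$.
\end{lemma}

\begin{proof}
Let $S$ be $M$ or $\bS^n$. Fix $r_S\le\pi/3$ so small that normal coordinates on balls of radius $r_S$ change energy at most by a factor of two. A \emph{gauge} is a $1$-Lipschitz function $r\colon S\to(0,r_S/2]$, and we write $V(r)=\int_Sr^{-n}$. For a Lipschitz map $f\colon S\to N$, let $\mu_f=\norm{Df}^n\vol_S$.

\smallskip\noindent
{\bf Step I: smoothing.} We follow Schoen and Uhlenbeck \cite{SU}. Suppose that $\mu_f(B(x,r(x)))\le\varepsilon$ for all $x$. For $0<t\le1$, let $f_t(x)$ be the average of $f$ with respect to the weight $(tr(x)-d(x,\cdot))_+$. By the Poincar\'e inequality, $\dist(f_t,N)\le C\varepsilon^{1/n}$ and $r\norm{Df_1}\le C\varepsilon^{1/n}$. For small $\varepsilon$, the map $f$ is thus homotopic to $\Pi\circ f_1$, which satisfies a derivative bound of the same form. Taking $r$ constant, we see that maps of small energy are null-homotopic. We fix $\varepsilon_0>0$ so that both conclusions hold for $\varepsilon\le3\varepsilon_0$. In particular, $\cE(\alpha)\ge3\varepsilon_0$.

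\smallskip\noindent
{\bf Step II: removal of necks.} Since $N$ is simply connected, $\pi_n(N)$ acts on homotopy classes of maps $M\to N$ by insertion of spheres. As in the work of Duzaar and Kuwert \cite{DK}, we consider decompositions $\alpha=[f_0]+[f_1]+\cdots+[f_k]$, where $k\ge0$, the maps $f_0\colon M\to N$ and $f_1,\ldots,f_k\colon\bS^n\to N$ are Lipschitz, and $f_1,\ldots,f_k$ are not null-homotopic. We choose one for which
\[
I=2\cE(f_0)+\sum_{i=1}^k(\cE(f_i)-\varepsilon_0)
\]
is within $\varepsilon_0/2$ of its infimum. Since $\cE(f_i)\ge3\varepsilon_0$ for $i\ge1$,
\begin{equation}\label{eq:pieces}
1+k+\sum_{i=0}^k\cE(f_i)\le C\cE(\alpha).
\end{equation}
After precomposition with M\"obius maps, the measures $\mu_{f_i}$, $i\ge1$, have center of mass at the origin of $\R^{n+1}$ \cite{Hersch}. The complement of a ball of radius at most $\pi/3$ then has measure at least $\cE(f_i)/3\ge\varepsilon_0$.

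We claim that there is a constant $\varepsilon_1>0$ such that, for each $f=f_i$ and $s\le r_S/2$,
\begin{equation}\label{eq:noneck}
\mu_f(B(x,s))\ge\varepsilon_0\quad\text{implies}\quad\mu_f(B(x,2s)\setminus B(x,s))>\varepsilon_1.
\end{equation}
Suppose that this fails for a small $\varepsilon_1$. By Fubini's theorem and Morrey's inequality on spheres, there is a ball $B=B(x,t)$, $s<t<2s$, for which $f|_{\partial B}$ has small oscillation and its conical extension $f^\circ$ to $B$, in a chart of $N$, has energy at most $\varepsilon_0/10$. Let $f'$ be obtained by replacing $f|_B$ with $f^\circ$, and let $f''\colon\bS^n\to N$ be formed from $f|_B$ and $f^\circ$. Then $[f]=[f']+[f'']$ and
\[
\cE(f')\le\cE(f)-\mu_f(B)+\varepsilon_0/10,\qquad\cE(f'')\le\lambda\,(\mu_f(B)+\varepsilon_0/10),
\]
where $\lambda=2$ for $i=0$, and $\lambda=1$ for $i\ge1$ by conformal invariance. If $f''$ is null-homotopic, we replace $f$ by $f'$. If $i\ge1$ and $f'$ is null-homotopic, we replace $f$ by $f''$. Otherwise we replace $f$ by the pair $f',f''$. In each case $I$ decreases by at least $6\varepsilon_0/10$. This contradiction proves \eqref{eq:noneck}.

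\smallskip\noindent
{\bf Step III: counting scales.} For $f=f_i$, let
\[
r_i(x)=\sup\{s\le r_S/2\colon\mu_f(B(x,s))\le\varepsilon_0\}.
\]
This is a gauge. We show, by a count similar to that for well-separated pairs \cite{CK}, that
\begin{equation}\label{eq:count}
V(r_i)\le C(\cE(f_i)+1).
\end{equation}
It suffices to consider the points $x$ with $r=r_i(x)\le r_S/100$. For them $\mu_f(B(x,r))=\varepsilon_0$. By \eqref{eq:noneck}, there is also a point $x'$ with $20r\le d(x,x')\le40r$ and $\mu_f(B(x',r))\ge\varepsilon_2$, where $\varepsilon_2\in(0,\varepsilon_0]$ is a constant.

We select disjoint balls of measure at least $\varepsilon_2$ one at a time, each with radius at most twice the infimum of the available radii, for as long as possible. The set $Y$ of their centers has at most $\cE(f)/\varepsilon_2$ points, and both $x$ and $x'$ are within $3r$ of $Y$. We enumerate $Y=\{y_1,y_2,\ldots\}$ so that each $y_j$ maximizes the distance $d_j$ to its predecessors, and set $d_1=\infty$. The points with $d_j\ge r$ are $r$-dense in $Y$. So there are two distinct such points within $4r$ of $x$ and $x'$, respectively. The later of the two, say $y_j$, satisfies $r\le d_j\le48r$ and $d(x,y_j)\le44d_j$. The points $x$ associated to a given $j$ thus contribute at most $C$ to $V(r_i)$, and \eqref{eq:count} follows.

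\smallskip\noindent
{\bf Step IV: reassembly.} By Step I, we may now replace each $f_i$ by a homotopic map with $r_i\norm{Df_i}\le C$. Fix $y_0\in N$ and a point $p_i$ in the domain of each $f_i$, and let $s_i=r_i(p_i)/10$. By collapsing $B(p_i,2s_i)$ and inserting a shortest path to $y_0$, we may also assume that $f_i=y_0$ on $B(p_i,s_i)$. If $k=0$, we take $f=f_0$ and $r=r_0$.

Suppose that $k\ge1$. For $i\ge1$, let $\Phi_i$ be the orientation preserving stereographic projection from $p_i$, scaled to map $\bS^n\setminus B(p_i,s_i)$ onto $\bar B^n$. On this set $r_i\le11d(\cdot,p_i)$ and $|\nabla\log\norm{D\Phi_i}|\le C/d(\cdot,p_i)$. Thus $\widetilde r_i=(r_i\norm{D\Phi_i})\circ\Phi_i^{-1}$ is $C$-Lipschitz. It is comparable to $1$ on $\partial B^n$, and $\int_{B^n}\widetilde r_i^{\,-n}\le V(r_i)$.

We choose disjoint balls $B_1,\ldots,B_k$ of radius $t=s_0k^{-1/n}/C$ in $B_0=B(p_0,s_0)$, and identify them with $B^n$ by scaled normal coordinates. We set $f=f_i\circ\Phi_i^{-1}$ and $r^*=t\widetilde r_i$ on $B_i$ for $i\ge1$. Elsewhere we set $f=f_0$ and $r^*=\min\{r_0,t+\dist(\cdot,B_0)\}$. Then $f\in\alpha$ and $r^*\norm{Df}\le C$. The function $r^*$ is at most $Ct$ on these balls and comparable to $t$ on both sides of their boundaries. Hence $r^*(x')\le C(r^*(x)+d(x,x'))$, and $r^*$ is comparable to the gauge $r=\min\{r_M/2,\inf_x(r^*(x)+d(x,\cdot))\}$. Outside $2B_0$ it is comparable to $r_0$, and $2B_0\setminus\bigcup_{i\ge1}B_i$ contributes at most $Ck$ to $V(r)$.

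In both cases, \eqref{eq:pieces} and \eqref{eq:count} give $V(r)\le C\cE(\alpha)$. A Whitney partition of unity gives a smooth function $\widetilde r$ comparable to $r$ with $|\nabla\widetilde r|+r|\nabla^2\widetilde r|\le C$. The metric $\widetilde r^{\,-2}g_M$ has bounded curvature, and its unit balls have volume bounded from below. Its injectivity radius is therefore bounded from below \cite{CGT}. This is the required metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distortion}]
The lower bound follows by integrating the distortion inequality. For the upper bound, suppose that $\cA(\alpha)>0$ and $\cE(\alpha)\le\Lambda\cA(\alpha)$. We take the map $f$ and the metric of Lemma \ref{lem:metric}, and triangulate at scale $1/C$. The number $V$ of cells is at most $C\cE(\alpha)$, and $|\int_\Delta f^*\omega|\le C$ for each cell. Hence the mean area $\bar a=\cA(\alpha)/V$ satisfies $1/(C\Lambda)\le\bar a\le C$.

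Fix a class $\beta\in\pi_n(N)$ of area $a_\beta>0$. The numbers $\bar a-\int_\Delta f^*\omega$ have sum zero, so they are of the form $\sum_{\Delta'\sim\Delta}s(\Delta,\Delta')$ with $s$ antisymmetric. We write $s=a_\beta j+t$, where $j$ is integer valued and antisymmetric and $|t|\le a_\beta$. The integers $m_\Delta=\sum_{\Delta'\sim\Delta}j(\Delta,\Delta')$ have sum zero and satisfy
\[
\int_\Delta f^*\omega+m_\Delta a_\beta=\bar a-\sum_{\Delta'\sim\Delta}t(\Delta,\Delta').
\]
In particular, $|m_\Delta|\le C$. We insert the class $m_\Delta\beta$ in the interior of each cell $\Delta$. This gives a $C$-Lipschitz map $f'$, which belongs to $\alpha$ since $\sum_\Delta m_\Delta=0$.

In the metric of the complex, let $\varphi=\bar a/\vol(\Delta)-\star f'^*\omega$. This function is bounded, and $\int_\Delta\varphi=\sum_{\Delta'\sim\Delta}t(\Delta,\Delta')$. Let $U$ be a set of finite perimeter and let $u_\Delta$ be the mean of $\chi_U$ on $\Delta$. Summation by parts and the Poincar\'e inequality on cells and on pairs of adjacent cells give
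\[
\int_U\varphi\le C\sum_\Delta\int_\Delta|\chi_U-u_\Delta|+a_\beta\sum_{\Delta\sim\Delta'}|u_\Delta-u_{\Delta'}|\le C\Per(U).
\]
Thus $f'$ satisfies \eqref{eq:perimeter} with a constant depending only on $\Lambda$, $M$, $N$, and $\omega$. We apply Corollary \ref{cor:coarse} with $\varepsilon$ so small that $\varepsilon$-close maps into $N$ are homotopic. Since distortion is conformally invariant, $K(\alpha)$ is bounded in terms of the same quantities.
\end{proof}

\section{Spherical calibrations}\label{sec:spherical}

\begin{proof}[Proof of Corollary \ref{cor:spherical}]
If $\omega$ is spherical, then, after a reflection if necessary, some map $\bS^n\to N$ has positive area. So (1) implies (2) by Theorem \ref{thm:existence}. Given (2), we attach the sphere to $M$ and extend the curve to $M$ as a constant. The curves given by Theorem \ref{thm:gluing} have bounded energy and positive area, and they converge to a constant away from one point. No subsequence converges uniformly, since its maps would eventually be null-homotopic. This gives (3). Finally, (3) implies (1) by \cite[Corollary 1.3]{PP}.
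\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $u=x_{n+1}$ be the height function on the factor $\bS^n$, and let
\[
\omega_0=u\,\vol_{\bS^n}+du\wedge\vol_{\bS^{n-1}}.
\]
This form has no zeros, since $u$ and $du$ have no common zero. It is exact, since $u$ has mean zero. As $du\wedge\omega_0=0$, the form $\omega=c(2+u)\omega_0$ is closed; we choose $c>0$ so that its comass has maximum one. Its integral over a slice $\bS^n\times\{y\}$ is $c\int_{\bS^n}u^2>0$, so $\omega$ is spherical.

Let $F$ be a quasiregular $\omega$-curve on a closed connected manifold. Then $F^*\omega_0$ is non-negative and has integral zero. Hence $F^*\omega=0$ and $DF=0$ almost everywhere, and $F$ is constant.
\end{proof}

\begin{remark}\label{rmk:maximum}
Divisibility also obstructs approximation locally. Let $\omega=dx_1\wedge\gamma\ne0$ have constant coefficients, and let $F$ be a quasiregular $\omega$-curve on a ball with $x_1\circ F<c$ near the boundary. Then $\int_{\{x_1\circ F>c\}}F^*\omega=\int d\big((x_1\circ F-c)_+F^*\gamma\big)=0$, and so $x_1\circ F\le c$. This maximum principle passes to uniform limits. Thus, for a constant form on a torus which violates (S1), no map whose coordinate $x_1$ has a strict local maximum is a uniform limit of quasiregular curves.
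\end{remark}

\begin{thebibliography}{99}

\bibitem{Alexander} J.~W. Alexander. Note on Riemann spaces. {\em Bull. Amer. Math. Soc.}, 26:370--372, 1920.

\bibitem{AS} W.~Ambrose and I.~M. Singer. A theorem on holonomy. {\em Trans. Amer. Math. Soc.}, 75:428--443, 1953.

\bibitem{BDG} J.-D. Boissonnat, R.~Dyer, and A.~Ghosh. Delaunay triangulation of manifolds. {\em Found. Comput. Math.}, 18:399--431, 2018.

\bibitem{Bowditch} B.~H. Bowditch. Bilipschitz triangulations of Riemannian manifolds. Preprint, University of Warwick.

\bibitem{CK} P.~B. Callahan and S.~R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. {\em J. ACM}, 42:67--90, 1995.

\bibitem{CGT} J.~Cheeger, M.~Gromov, and M.~Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. {\em J. Differential Geom.}, 17:15--53, 1982.

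\bibitem{CKM} D.~R. Cheng, S.~Karigiannis, and J.~Madnick. Bubble tree convergence of conformally cross product preserving maps. {\em Asian J. Math.}, 24:903--984, 2020.

\bibitem{Coron} J.-M. Coron. {\em Control and nonlinearity}. American Mathematical Society, 2007.

\bibitem{DK} F.~Duzaar and E.~Kuwert. Minimization of conformally invariant energies in homotopy classes. {\em Calc. Var. Partial Differential Equations}, 6:285--313, 1998.

\bibitem{EM} Y.~Eliashberg and E.~Murphy. Making cobordisms symplectic. {\em J. Amer. Math. Soc.}, 36:1--29, 2023.

\bibitem{FPT} A.~Fokma, \'A.~del Pino, and L.~Toussaint. Jiggling: an $h$-principle without homotopical assumptions. arXiv:2501.13627, 2025.

\bibitem{Gale} D.~Gale. A theorem on flows in networks. {\em Pacific J. Math.}, 7:1073--1082, 1957.

\bibitem{Gromov85} M.~Gromov. Pseudo holomorphic curves in symplectic manifolds. {\em Invent. Math.}, 82:307--347, 1985.

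\bibitem{PDR} M.~Gromov. {\em Partial differential relations}. Springer-Verlag, 1986.

\bibitem{HL} R.~Harvey and H.~B. Lawson, Jr. Calibrated geometries. {\em Acta Math.}, 148:47--157, 1982.

\bibitem{Hersch} J.~Hersch. Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes. {\em C. R. Acad. Sci. Paris S\'er. A}, 270:1645--1648, 1970.

\bibitem{Ikonen} T.~Ikonen. Pushforward of currents under Sobolev maps. arXiv:2303.15003, 2023.

\bibitem{IP} T.~Ikonen and J.~Pim. A rescaling principle for quasiregular curves with applications to hyperbolicity. arXiv:2607.09353, 2026.

\bibitem{IVV} T.~Iwaniec, G.~C. Verchota, and A.~L. Vogel. The failure of rank-one connections. {\em Arch. Ration. Mech. Anal.}, 163:125--169, 2002.

\bibitem{Le} H.-V. L\^e. Realizing homology classes by symplectic submanifolds. arXiv:math/0505562, 2005.

\bibitem{Li} T.-J. Li. Existence of symplectic surfaces. arXiv:0812.4929, 2008.

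\bibitem{MS} D.~McDuff and D.~Salamon. {\em $J$-holomorphic curves and symplectic topology}. American Mathematical Society, second edition, 2012.

\bibitem{Moser} J.~Moser. On the volume elements on a manifold. {\em Trans. Amer. Math. Soc.}, 120:286--294, 1965.

\bibitem{Pankka} P.~Pankka. Quasiregular curves. {\em Ann. Acad. Sci. Fenn. Math.}, 45:975--990, 2020.

\bibitem{PP} P.~Pankka and J.~Pim. Nodal resolution of quasiregular curves via bubble trees. arXiv preprint, October 2025.

\bibitem{PS} P.~Pankka and J.~Souto. Bubbling of quasiregular maps. {\em Math. Ann.}, 385:1577--1610, 2023.

\bibitem{SU} R.~Schoen and K.~Uhlenbeck. Boundary regularity and the Dirichlet problem for harmonic maps. {\em J. Differential Geom.}, 18:253--268, 1983.

\bibitem{Thurston} W.~Thurston. The theory of foliations of codimension greater than one. {\em Comment. Math. Helv.}, 49:214--231, 1974.

\end{thebibliography}

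\end{document}
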